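\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\J}{\mathsf J}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Stochastic areas, winding numbers and singular curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
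Baudoin and Wang proved that the stochastic area of the Brownian motion on
$\mathbb{CP}^n$, divided by time, converges to a Cauchy law. We extend this
theorem to every closed Riemannian manifold and to one-forms whose exterior
derivative is an arbitrary finite measure. The Cauchy parameter is the mass of
the part of this measure carried by polar sets, divided by twice the volume.
All joint limits are identified. For a divisor of a K\"ahler manifold, with
arbitrary singularities, we also obtain a local limit theorem and the first
order term of the error. As an application we find the joint asymptotic
windings of all the minors of a unitary Brownian motion.
\end{abstract}

\tableofcontents

\section{Introduction}

Since Spitzer's theorem \cite{Sp}, Cauchy distributions have appeared
repeatedly as limits of Brownian areas and windings. In this paper we show
that, on a compact manifold, these limits are instances of one theorem, which
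requires neither symmetry of the manifold nor regularity of the set around
which the path winds.

\medskip
\noindent\textbf{The stochastic area in $\mathbb{CP}^n$}
\medskip

Let $w$ be a Brownian motion on $\mathbb{CP}^n$, started at the origin of an
affine chart. Its stochastic area is
\begin{equation}\label{BWform}
\theta(t)=\int_{w[0,t]}\alpha,\qquad
\alpha=\frac{i}{2(1+|w|^2)}\sum_{j=1}^n(w_jd\overline{w}_j-\overline{w}_jdw_j).
\end{equation}
Write $\mathcal C_c$ for the Cauchy law with characteristic function
$e^{-c|\lambda|}$. Baudoin and Wang \cite{BW} proved that, in distribution,
\begin{equation}\label{BWlimit}
\frac{\theta(t)}{t}\to\mathcal C_n .
\end{equation}
They combined the Hopf fibration, a change of probability in the manner of Yor
\cite{Yor}, and the spectral expansion of Jacobi diffusions. Demni \cite{De}
later computed the density of $\theta(t)$. The limit theorem was extended to
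complex Grassmannians in \cite{BW2} (see also the monograph \cite{BDW}), to
full flag manifolds by Baudoin, Demni, Kuijper and Wang \cite{BDKW}, and to
partial flag manifolds with blocks of equal size by Kuijper \cite{Ku}. Each of
these works rests on an explicit radial diffusion. The same is true of the
work of Baudoin and Reber \cite{BR} on Hermitian symmetric spaces of
non-compact type, where the area has a Gaussian limit. We only consider compact
spaces here.

Without symmetry, Cauchy limits are known for windings around points of a
compact surface (Franchi \cite{F1}, Watanabe \cite{Wa}) and around loops in a
compact three-manifold (Franchi \cite{F2}). Franchi and Le Jan \cite{FL}
obtained one for the total winding of a Poisson cloud of Brownian motions
around a smooth submanifold of codimension two in Euclidean space, with a
parameter proportional to the volume of the submanifold.

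\medskip
\noindent\textbf{Stochastic areas on compact manifolds}
\medskip

Let $W$ be a Brownian motion on a closed connected Riemannian manifold $\M$,
and let $\alpha$ be an integrable one-form such that the distribution $d\alpha$
is a finite measure. To give a meaning to $\theta(t)=\int_{W[0,t]}\alpha$, we
ask that $\alpha$ be either co-closed or smooth outside a closed polar set. The
measure $d\alpha$ is the sum of a part $(d\alpha)_\pol$ carried by a polar set
and a part which charges no polar set. Our main result (see Theorem
\ref{main}) is that
\begin{equation}\label{intro}
\frac{\theta(t)}{t}\to\mathcal C_{c(\alpha)},\qquad
c(\alpha)=\frac{\|(d\alpha)_\pol\|}{2\Vol(\M)},
\end{equation}
where $\|\cdot\|$ is the total variation. The limit is thus determined by the
curvature lying on a set which the path never visits. The theorem also gives
the joint limit for several forms and several times. It is a Cauchy process,
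whose components are independent exactly when the polar parts are mutually
singular. The support of $d\alpha$ may be dense, and the polar part need not
be rectifiable.

The idea of the proof is to compare $\alpha$ with the gradient of the Green
potential $\Phi$ of the measure $|(d\alpha)_\pol|$. Up to errors controlled by
a weak type inequality, $\alpha$ is $d\Phi$ turned through a right angle. Hence
$\theta$ is close to the imaginary part of a conformal martingale whose real
part is $\Phi(W_t)-c(\alpha)t$, and \eqref{intro} follows.

\medskip
\noindent\textbf{Stochastic areas on K\"ahler manifolds}
\medskip

A holomorphic section of a Hermitian line bundle on a compact K\"ahler manifold
has a natural area form, which generalizes \eqref{BWform}. The Cauchy parameter
is then $\pi\Vol(D)/\Vol(\M)$, where $D$ is the divisor of the section (see
Corollary \ref{divisors}). For the Hermite--Einstein metric on the bundle we
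prove more (see Theorem \ref{rate}): after a constant shift of the parameter,
the Cauchy approximation holds up to $O(t^{-2})$ in the Kolmogorov distance
$d_K$, and it also holds for densities. In the case of \eqref{BWlimit} this
gives
\[
d_K\Big(\frac{\theta(t)}t,\mathcal C_n\Big)
=\frac{1+\frac12+\dots+\frac1n}{4\pi n\,t}+O(t^{-2}).
\]

\medskip
\noindent\textbf{Winding numbers}
\medskip

Formula \eqref{intro} applies to the winding around any rectifiable boundary of
codimension two with finite mass (see Corollary \ref{cycles}). It also applies
to the minors of a Brownian motion on $\mathbf U(N)$. The papers
\cite{BW2,BDKW,Ku} treat respectively one minor, the entries of one row, and
the determinants of equal square blocks in one row of blocks. We show (see
Theorem \ref{minors}) that the windings of all proper minors, of all sizes, are
asymptotically independent, except that complementary minors wind in opposite
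directions. The limit law of the areas on partial flag manifolds with arbitrary
block sizes follows.

\section{Generalized stochastic areas on compact manifolds}

\subsection{Stochastic area and Green potentials}

Let $\M$ be a connected compact Riemannian manifold without boundary, of
dimension $m\ge2$ and volume $V$. The Brownian motion $W$ has generator
$\frac12\Delta$ and semigroup $P_t$. We denote by $\delta$ the codifferential
and by $\Box=d\delta+\delta d$ the Hodge Laplacian. Forms carry the Euclidean
norm for which $e^{i_1}\wedge\dots\wedge e^{i_k}$ has length one when the $e^i$
are orthonormal. If $F$ is a finite measure with values in forms, $|F|$ is its
variation measure for this norm and $\|F\|=|F|(\M)$. We let $G\ge0$ be the
Green operator, so that $-\Delta G\nu=\nu-\nu(\M)/V$. The classical facts
(A1)--(A4) used below are listed in the Appendix.

The \emph{polar part} of $F$ is
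\[
F_\pol=\mathbf 1_{\{G|F|=\infty\}}F .
\]
By (A3), $F_\pol$ is carried by a polar set. The restriction of $|F|$ to
$\{G|F|\le k\}$ has finite energy, so $F-F_\pol$ charges no polar set. These
two properties characterize $F_\pol$; this is the decomposition of \cite{FST}.
In particular $F\mapsto F_\pol$ is linear, commutes with multiplication by
smooth tensors, and vanishes on $L^1$.

\begin{definition}\label{def}
A real one-form $\alpha\in L^1$ is \emph{admissible} if $d\alpha$ is a finite
measure and one of the following holds:
\begin{itemize}
\item[(i)] $\delta\alpha=0$ in the sense of distributions;
\item[(ii)] $\alpha$ is smooth outside a closed polar set.
\end{itemize}
Suppose that $W_0$ has an absolutely continuous law, or is a point near which
$\alpha$ is smooth. The \emph{stochastic area} $\theta^\alpha(t)$ is the It\^o
integral $\int_0^t\langle\alpha,dW_s\rangle$ in case (i), and the Stratonovich
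integral $\int_{W[0,t]}\alpha$ in case (ii).
\end{definition}

The two integrals agree when both conditions hold. That the It\^o integral
exists in case (i) will be checked after Lemma \ref{size}. In the rest of this
section, unless stated otherwise, $\p$ is the law of the stationary Brownian
motion, and $C$ denotes constants which depend only on $\M$.

We begin with a probabilistic version of the truncation estimates for elliptic
equations with measure data (compare \cite{DMOP}).

\begin{lemma}\label{weak}
Let $\nu$ be a finite signed measure and $v=G\nu$. For $t\ge1$ and $a>0$,
\[
\p\left(\int_0^t(v^2+|\nabla v|^2)(W_s)\,ds>a^2\right)\le\frac{Ct\|\nu\|}{a}.
\]
\end{lemma}

\begin{proof}
Splitting $\nu$ into its positive and negative parts, we may assume $\nu\ge0$.
Suppose first that $\nu$ has a smooth density. Put $b=\|\nu\|/(2V)$ and
$Y_s=v(W_0)+bt+\int_0^s\langle dv,dW_r\rangle$. By It\^o's formula, for
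$s\le t$,
\[
Y_s=v(W_s)+b(t-s)+\frac12\int_0^s\nu(W_r)\,dr\ \ge\ v(W_s)\ \ge\ 0 .
\]
So $Y$ is a nonnegative martingale on $[0,t]$, with mean $y\le Ct\|\nu\|$. Let
$\sigma=\inf\{s:Y_s\ge a\}$. Then $\p(\sigma\le t)\le y/a$. On $\{Y_0<a\}$ the
stopped martingale stays in $[0,a]$ up to time $t$, whence
\[
\E\left(\int_0^t|\nabla v|^2(W_s)\,ds\,;\,\sigma>t\right)
\le\E\left(Y_{\sigma\wedge t}^2\,;\,Y_0<a\right)\le ay .
\]
Moreover $v(W_s)\le a$ for $s\le t$ on $\{\sigma>t\}$, so that
\[
\E\left(\int_0^tv^2(W_s)\,ds\,;\,\sigma>t\right)\le at\,\E v(W_0)\le Cat\|\nu\| .
\]
Markov's inequality gives the result.

In general, apply this to $P_\eps\nu$, whose potential is $P_\eps v$. By (A2),
along a sequence $\eps\to0$ the functions $P_\eps v$ and their gradients
converge almost everywhere to $v$ and $\nabla v$. Since each $W_s$ has a
density, we conclude by Fatou's lemma, applied first in $s$ and then under
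$\p$.
\end{proof}

We measure the size of a measurable tensor field $A$ at the scale of the limit
theorem by
\[
\cN(A)=\limsup_{t\to\infty}\E\left[1\wedge
\frac1t\left(\int_0^t|A|^2(W_s)\,ds\right)^{1/2}\right].
\]
This quantity is subadditive. If $|A|\le R|A'|$ with $R\ge1$, then
$\cN(A)\le R\,\cN(A')$. Finally $\cN(A)=0$ when $A\in L^2$, because the
integral then has expectation $O(t)$.

\begin{lemma}\label{size}
Let $\chi$ be a function or a two-form such that $\Box\chi$ is a finite
measure. Then $\int_0^t(|\chi|^2+|\nabla\chi|^2)(W_s)\,ds$ is almost surely
finite, and
\[
\cN(\chi)+\cN(\nabla\chi)\le C\|(\Box\chi)_\pol\|^{1/2}.
\]
\end{lemma}

\begin{proof}
If $\chi$ is a function, it is equal to $G\nu$ up to a constant, where
$\nu=\Box\chi$. Finiteness follows by letting $a\to\infty$ in Lemma
\ref{weak}. Write $\nu=\nu_k+\nu_k'$, with
$\nu_k=\mathbf 1_{\{G|\nu|\le k\}}\nu$. By (A4), $G\nu_k$ and its gradient are
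in $L^2$. Lemma \ref{weak}, applied to $\nu_k'$ with $a=\eta t$, therefore
gives
\[
\cN(\chi)+\cN(\nabla\chi)\le2\eta+C\|\nu_k'\|/\eta,\qquad\eta>0 .
\]
As $k\to\infty$, $\|\nu_k'\|$ tends to $\|\nu_\pol\|$. It remains to optimize
in $\eta$.

For two-forms, use local orthonormal frames and a partition of unity
$\sum\rho_j^2=1$ to fix finitely many smooth two-forms $e_i$ such that
$\chi=\sum_i\langle\chi,e_i\rangle e_i$ for every $\chi$. Put
$\chi_i=\langle\chi,e_i\rangle$. By (A2), $\chi\in W^{1,1}$. The
Weitzenb\"ock formula then shows that
$\Box\chi_i-\langle\Box\chi,e_i\rangle\in L^1$, so
$\|(\Box\chi_i)_\pol\|\le C\|(\Box\chi)_\pol\|$. Since
$|\chi|+|\nabla\chi|\le C\sum_i(|\chi_i|+|\nabla\chi_i|)$, the scalar case
applies.
\end{proof}

Let $\alpha$ be admissible. Its Hodge decomposition, in the sense of
distributions, is
\begin{equation}\label{hodge}
\alpha=\delta\psi+\alpha_H+df,\qquad
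\Box\psi=d\alpha,\quad d\psi=0,\quad\Box f=\delta\alpha,
\end{equation}
where $\alpha_H$ is harmonic, hence smooth. In case (i) we take $f=0$. Lemma
\ref{size} applied to $\psi$ then shows that $\int_0^t|\alpha|^2(W_s)ds$ is
finite $\p$-almost surely, and hence for every absolutely continuous initial
law. If $W$ starts from a point near which $\alpha$ is smooth, the integral is
finite near time $0$ by continuity of the path, and on each $[\eps,t]$ because
$W_\eps$ has a density. This justifies Definition \ref{def}.

In case (ii), $\psi$ and $f$ are smooth outside the closed polar set. The form
$\alpha_0=\delta\psi+\alpha_H$ is admissible and co-closed, $d\alpha_0=d\alpha$,
and
\begin{equation}\label{gauge}
\theta^\alpha(t)=\theta^{\alpha_0}(t)+f(W_t)-f(W_0).
\end{equation}

The next proposition is the geometric step of the proof. It produces a
potential $\Phi$ and a form $\beta$, close to $\alpha$, which is orthogonal to
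$d\Phi$ and has almost the same length.

\begin{proposition}\label{approx}
Let $\alpha$ be admissible and co-closed, let $F=d\alpha$, and let
$0<\eps<1$. There exist a compact polar set $K$, a positive measure $\mu$ on
$K$ with $\big|\|\mu\|-\|F_\pol\|\big|\le\eps$, and a smooth one-form $\beta$
on $\M\setminus K$, such that $\Phi=G\mu$ satisfies
\[
\langle\beta,d\Phi\rangle=0,\qquad|\beta|\le|d\Phi|,\qquad
\cN(\alpha-\beta)+\cN(r)\le C\sqrt\eps,
\]
where $r=(|d\Phi|^2-|\beta|^2)^{1/2}$.
\end{proposition}

\begin{proof}
Write $F_\pol=\tau_0|F_\pol|$ with $|\tau_0|=1$. By inner regularity and
Lusin's theorem, there is a compact polar set $K$, possibly empty, on which
$\tau_0$ is continuous and such that $|F_\pol|(\M\setminus K)\le\eps$. Let
$\mu$ be the restriction of $|F_\pol|$ to $K$. Approximate $\tau_0$ uniformly
on $K$ by a smooth two-form, normalize it near $K$, and multiply by a cut-off
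function. This gives a smooth two-form $\tau$ with
\[
|\tau|\le1\text{ on }\M,\qquad|\tau|=1\text{ near }K,\qquad
\|F_\pol-\tau\mu\|\le2\eps .
\]
The potential $\Phi=G\mu$ is smooth outside $K$, which $W$ does not visit.
Hence
\begin{equation}\label{ito}
\Phi(W_t)=\Phi(W_0)+X_t+c_\mu t,\qquad
X_t=\int_0^t\langle d\Phi,dW_s\rangle,\qquad c_\mu=\frac{\|\mu\|}{2V}.
\end{equation}

We first check that $\cN(\Phi)=0$. On $[0,t]$, the process $\Phi(W_s)$ is
bounded by the nonnegative local martingale $\Phi(W_0)+c_\mu t+X_s$. So for
$t\ge1$ we have $\p(\sup_{s\le t}\Phi(W_s)>Rt)\le C\|\mu\|/R$. Outside this
event, for any $k>0$,
\[
\frac1{t^2}\int_0^t\Phi^2(W_s)\,ds\le\frac{k^2}t
+\frac Rt\int_0^t(\Phi\mathbf 1_{\Phi>k})(W_s)\,ds .
\]
It follows that
$\cN(\Phi)\le C\|\mu\|/R+(R\,\E(\Phi\mathbf 1_{\Phi>k})(W_0))^{1/2}$. Since
$\Phi\in L^1$, letting $k\to\infty$ and then $R\to\infty$ proves the claim.

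Now take $\psi$ as in \eqref{hodge} and set $\chi=\psi-\Phi\tau$. Since
$\Phi\in W^{1,1}$, we have $\Box(\Phi\tau)-\tau\mu\in L^1$. Therefore
$(\Box\chi)_\pol=F_\pol-\tau\mu$, and Lemma \ref{size} yields
$\cN(\nabla\chi)\le C\sqrt\eps$, with $C$ independent of $\tau$. Define
\[
\beta=-\iota_{\nabla\Phi}\tau .
\]
This form is orthogonal to $d\Phi$ because $\tau$ is skew-symmetric. From
$\alpha=\delta\psi+\alpha_H$ and $d\psi=0$ we get
\[
\alpha-\beta=\delta\chi+\Phi\,\delta\tau+\alpha_H,\qquad
d\Phi\wedge\tau=-d\chi-\Phi\,d\tau .
\]
The forms $\delta\tau$, $d\tau$ and $\alpha_H$ are bounded and $\cN(\Phi)=0$,
so
\[
\cN(\alpha-\beta)+\cN(d\Phi\wedge\tau)\le C\sqrt\eps .
\]
Finally, the identity
$|\iota_{\nabla\Phi}\tau|^2+|d\Phi\wedge\tau|^2=|d\Phi|^2|\tau|^2$ gives
\[
|d\Phi|^2-|\beta|^2=|d\Phi\wedge\tau|^2+(1-|\tau|^2)|d\Phi|^2\ge0 .
\]
The last term vanishes near $K$ and is therefore bounded. Hence
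$\cN(r)\le C\sqrt\eps$.
\end{proof}

\subsection{Characteristic function and limit theorem}

The following exponential martingale replaces the change of probability used in
\cite{Yor,BW}.

\begin{lemma}\label{conformal}
Let $X$ and $\Theta$ be continuous local martingales started at $0$, with
$\langle X\rangle=\langle\Theta\rangle$ and $\langle X,\Theta\rangle=0$.
Suppose that $\xi_t=\xi_0+X_t+ct$ is nonnegative, where $c\ge0$ and $\xi_0$ is
$\cF_0$-measurable. Then, for $s\le t$ and $\lambda\in\R$,
\begin{equation}\label{exact}
\E\left(e^{i\lambda(\Theta_t-\Theta_s)-|\lambda|\xi_t}\mid\cF_s\right)
=e^{-c|\lambda|(t-s)-|\lambda|\xi_s}.
\end{equation}
In particular,
\begin{equation}\label{almost}
\E\left|\E\left(e^{i\lambda(\Theta_t-\Theta_s)}\mid\cF_s\right)
-e^{-c|\lambda|(t-s)}\right|\le|\lambda|(\E\xi_s+\E\xi_t).
\end{equation}
\end{lemma}

\begin{proof}
The complex local martingale $i\lambda\Theta-|\lambda|X$ has zero bracket. So
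$\exp(i\lambda\Theta_t-|\lambda|\xi_t+c|\lambda|t)$ is a local martingale. Its
modulus is at most $e^{c|\lambda|t}$, hence it is a martingale. This is
\eqref{exact}, and \eqref{almost} follows from $0\le1-e^{-x}\le x$ for
$x\ge0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\alpha_1,\dots,\alpha_k$ be admissible one-forms on $\M$. Suppose that
$W_0$ has an absolutely continuous law, or is a point near which all the
$\alpha_j$ are smooth. As $T\to\infty$, the finite-dimensional distributions of
\[
\frac1T\big(\theta^{\alpha_1}(Tt),\dots,\theta^{\alpha_k}(Tt)\big)_{t\ge0}
\]
converge to those of the L\'evy process $(\mathbf C_t)_{t\ge0}$ in $\R^k$ given
by
\[
\E\left(e^{i\langle\lambda,\mathbf C_t\rangle}\right)
=\exp\bigg(-\frac t{2V}\Big\|\sum_{j=1}^k\lambda_j(d\alpha_j)_\pol\Big\|\bigg).
\]
The components of $\mathbf C$ are independent if and only if the measures
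$|(d\alpha_j)_\pol|$ are pairwise mutually singular.
\end{theorem}

\begin{proof}
\emph{Step 1: one co-closed form.} Let $W$ be stationary, let $\alpha$ be
admissible and co-closed, and put $\theta=\theta^\alpha$ and
$c(\alpha)=\|(d\alpha)_\pol\|/(2V)$. Enlarge the filtration so that it carries
a real Brownian motion $B$ independent of $W$. We claim that for $0\le a<b$,
\begin{equation}\label{key}
\lim_{T\to\infty}\E\left|\E\left(e^{i(\theta(bT)-\theta(aT))/T}
\mid\cF_{aT}\right)-e^{-c(\alpha)(b-a)}\right|=0 .
\end{equation}
Fix $\eps$, take $\Phi,\beta,r$ from Proposition \ref{approx}, and set
\[
\Theta_t=\int_0^t\langle\beta,dW_s\rangle+\int_0^tr(W_s)\,dB_s .
\]
With $X$ as in \eqref{ito}, we have $\langle\Theta\rangle=\langle X\rangle$ and
$\langle X,\Theta\rangle=0$. Lemma \ref{conformal} applies to
$\xi_t=\Phi(W_t)$ and $\lambda=1/T$, and gives
\begin{equation}\label{key2}
\E\left|\E\left(e^{i(\Theta_{bT}-\Theta_{aT})/T}\mid\cF_{aT}\right)
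-e^{-c_\mu(b-a)}\right|\le\frac{2\,\E\Phi(W_0)}T .
\end{equation}

It remains to compare $\theta$ and $\Theta$. For a continuous local martingale
$L$ started at $0$, stopping when the bracket reaches $\eta^2$ and using Doob's
inequality gives
$\p(\sup_{s\le t}|L_s|>\rho)\le\eta^2/\rho^2+\p(\langle L\rangle_t>\eta^2)$.
Let $q=\E(1\wedge\langle L\rangle_t^{1/2})$. The choice $\eta=q^{1/2}$,
$\rho=q^{1/3}$ shows that
\[
\E\Big(1\wedge\sup_{s\le t}|L_s|\Big)\le3q^{1/3}.
\]
The bracket of $\theta-\Theta$ is $\int_0^t(|\alpha-\beta|^2+r^2)(W_s)ds$.
Taking $L=(\theta-\Theta)/t$, we deduce from Proposition \ref{approx} that
\[
\limsup_{t\to\infty}\E\Big(1\wedge\frac1t\sup_{s\le t}|\theta(s)-\Theta_s|\Big)
\le C\eps^{1/6}.
\]
Combine this with \eqref{key2} and $|c_\mu-c(\alpha)|\le\eps/(2V)$. The upper
limit of the expectation in \eqref{key} is at most $C(1+b)\eps^{1/6}$. As
$\eps$ is arbitrary, \eqref{key} holds.

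\emph{Step 2: several forms and times.} Under $\p$, the variables $f(W_{Tt})/T$
coming from \eqref{gauge} tend to $0$ in probability. We may thus assume that
the $\alpha_j$ are co-closed. Let $0=t_0<\dots<t_l$ and
$\lambda^1,\dots,\lambda^l\in\R^k$. The forms
$\gamma_h=\sum_j\lambda^h_j\alpha_j$ are admissible and co-closed, and
$\theta^\alpha$ is linear in $\alpha$. We apply \eqref{key} to
$\gamma_l,\dots,\gamma_1$, conditioning successively on
$\cF_{t_{l-1}T},\dots,\cF_0$. For every bounded probability density $\varrho$
of $W_0$ with respect to the stationary law, we obtain
\[
\E\bigg[\varrho(W_0)\exp\bigg(\frac iT\sum_{h=1}^l
\big(\theta^{\gamma_h}(t_hT)-\theta^{\gamma_h}(t_{h-1}T)\big)\bigg)\bigg]
\to\exp\bigg(-\sum_{h=1}^l(t_h-t_{h-1})c(\gamma_h)\bigg).
\]
By approximation in $L^1$, this holds for all densities $\varrho$. The limit is
continuous in the $\lambda^h$, so L\'evy's continuity theorem gives the
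existence of $\mathbf C$ and the convergence, for absolutely continuous initial
laws.

If $W$ starts from a point, apply this result to $(W_{1+t})_{t\ge0}$. For
$t>0$, the variables $\theta^{\alpha_j}(1+Tt)-\theta^{\alpha_j}(Tt)$ are tight
as $T\to\infty$, since the densities of $W_{Tt}$ are uniformly bounded. The
variables $\theta^{\alpha_j}(1)$ are finite. The shift therefore does not
change the limit.

\emph{Step 3: independence.} Put $F_j=(d\alpha_j)_\pol$. If the $|F_j|$ are
mutually singular, then $\|\sum\lambda_jF_j\|=\sum|\lambda_j|\|F_j\|$, and the
components are independent. Conversely, independence gives
$\|F_i\pm F_j\|=\|F_i\|+\|F_j\|$ for $i\ne j$. The densities $g_i,g_j$ of these
two measures with respect to $|F_i|+|F_j|$ then satisfy
$\pm\langle g_i,g_j\rangle=|g_i||g_j|$ almost everywhere, for both signs. Hence
$|g_i||g_j|=0$ almost everywhere.
\end{proof}

\begin{remark}
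In particular, $\theta^\alpha(t)/t\to0$ in probability if and only if $d\alpha$
charges no polar set. On an oriented surface, the form $\alpha=*\,dG\nu$ is
admissible for every finite measure $\nu$, and $c(\alpha)=\|\nu_\pol\|/(2V)$. A
nonatomic probability measure on a Cantor set of zero logarithmic capacity thus
gives the same limit as a Dirac mass. The natural measure on the middle-thirds
Cantor set gives the limit $0$.
\end{remark}

\section{Generalized stochastic areas on K\"ahler manifolds}

\subsection{Stochastic area and holomorphic line bundles}

In this section $\M$ is a compact connected K\"ahler manifold of complex
dimension $n$, with complex structure $\J$. Let $S\not\equiv0$ be a holomorphic
section of a line bundle with a smooth Hermitian metric. Its divisor is
$D=\sum_Y\mathrm{ord}_Y(S)\,Y$, where $Y$ runs over irreducible hypersurfaces,
and we assume $D\ne0$. With $\cH^{k}$ the Hausdorff measure, put
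\[
\sigma_D=\sum_Y\mathrm{ord}_Y(S)\,\cH^{2n-2}|_Y,\qquad\Vol(D)=\sigma_D(\M).
\]
By Lelong's theorem $\Vol(D)$ is finite, so $D$ is polar by (A3).

\begin{definition}
Let $\Phi=-\log|S|$. The \emph{area form} of $S$ is
$\alpha_S=2\im\partial\Phi$, and the stochastic area of $S$ is
$\theta^{\alpha_S}$.
\end{definition}

The form $\alpha_S$ is dual to the vector field $\J\nabla\Phi$, which is
divergence free because the K\"ahler form is closed (see also \cite[Section
2]{BR}). The Poincar\'e--Lelong formula \cite{Dem} states that
\begin{equation}\label{PL}
d\alpha_S+2\pi[D]\quad\text{and}\quad\Delta\Phi+2\pi\sigma_D
\quad\text{are smooth on }\M .
\end{equation}
Here $[D]$ is the current of integration on $D$. As a measure, it is $\sigma_D$
multiplied by the unit area form of the normal line, which is defined at the
regular points. Also $\Phi\in W^{1,1}$ by (A2). Thus $\alpha_S$ is admissible
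and $(d\alpha_S)_\pol=-2\pi[D]$. Since distinct irreducible hypersurfaces meet
in an $\cH^{2n-2}$-null set, Theorem \ref{main} gives the following.

\begin{corollary}\label{divisors}
Let $S_1,\dots,S_k$ be such sections, of possibly different bundles, and let
$W$ start outside their zeros. Their stochastic areas, rescaled as in Theorem
\ref{main}, converge jointly to the Cauchy process with
\[
\E\left(e^{i\langle\lambda,\mathbf C_t\rangle}\right)
=\exp\bigg(-\frac{\pi t}V\sum_Y\Vol(Y)
\Big|\sum_{j=1}^k\lambda_j\,\mathrm{ord}_Y(S_j)\Big|\bigg).
\]
The $j$-th component has parameter $\pi\Vol(D_j)/V$. The components are
independent if and only if no two divisors share an irreducible component.
\end{corollary}

\begin{remark}
On $\mathbb{CP}^n$, take the section $S=z_{n+1}$ of $\mathcal O(1)$. Then
$\Phi=\frac12\log(1+|w|^2)$ and $\alpha_S$ is the form \eqref{BWform}. Since
$V=\pi^n/n!$ and $\Vol(D)=\pi^{n-1}/(n-1)!$, we recover \eqref{BWlimit}.
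\end{remark}

\subsection{Characteristic function and rate of convergence}

By \eqref{PL}, the function $\Phi-2\pi G\sigma_D$ is smooth. After multiplying
the Hermitian metric by a smooth positive function, we may therefore assume
that
\begin{equation}\label{HE}
\Phi\ge0,\qquad\frac12\Delta\Phi=c:=\frac{\pi\Vol(D)}V\quad\text{outside }D .
\end{equation}
This is the Hermite--Einstein normalization. It holds in the above example on
$\mathbb{CP}^n$. We write $\theta=\theta^{\alpha_S}$.

Since $\alpha_S$ and $d\Phi$ are orthogonal and have the same length,
$\Phi(W_t)-ct+i\theta(t)$ is a conformal local martingale. The real part of
such martingales is a familiar tool in the probabilistic approach to Nevanlinna
theory (see \cite{At}). Lemma \ref{conformal} now applies without
approximation, and yields an area formula: for $x\notin D$ and $\lambda\in\R$,
\begin{equation}\label{levy}
\E_x\left(e^{i\lambda\theta(t)}|S(W_t)|^{|\lambda|}\right)
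=e^{-c|\lambda|t}|S(x)|^{|\lambda|}.
\end{equation}
On $\mathbb{CP}^n$ with $x=0$, this is an integrated form of the conditional
formula of \cite{BW}. It says that $f_\lambda=e^{-|\lambda|\Phi}$ is an
eigenfunction of the semigroup
\[
Q_t^\lambda f(x)=\E_x\left(e^{i\lambda\theta(t)}f(W_t)\right).
\]
The next lemma controls the rest of the spectrum. Its first part is the
Bochner--Kodaira argument, known for magnetic fields through the work of
Aharonov and Casher \cite{AC}.

\begin{lemma}\label{gap}
The operators $Q_t^\lambda$ are self-adjoint on $L^2(\M)$. There is
$\lambda_0>0$ such that, for all $\lambda\in\R$, $t\ge0$ and
$g\perp f_\lambda$,
\[
\|Q_t^\lambda g\|_2\le e^{-ct\max(\lambda_0,|\lambda|)}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
Let $f=f_1+if_2$ be smooth with compact support in $\M\setminus D$. The real
and imaginary parts of $\nabla f+i\lambda f\J\nabla\Phi$ are
\[
A_1=\nabla f_1-\lambda f_2\J\nabla\Phi,\qquad
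A_2=\nabla f_2+\lambda f_1\J\nabla\Phi,
\]
and
\[
\langle\J A_1,A_2\rangle=\langle\J\nabla f_1,\nabla f_2\rangle
+\frac\lambda2\langle\nabla|f|^2,\nabla\Phi\rangle .
\]
The first term has integral $0$, as $\J\nabla f_1$ is divergence free. By
\eqref{HE}, the second has integral $-c\lambda\|f\|_2^2$. Since
$|A_1|^2+|A_2|^2\ge2|\langle\J A_1,A_2\rangle|$, we get
\begin{equation}\label{form}
\frac12\int_\M|df+i\lambda f\alpha_S|^2\ge c|\lambda|\,\|f\|_2^2 .
\end{equation}

Let $\Omega$ be a smooth domain, relatively compact in $\M\setminus D$. The
version of $Q_t^\lambda$ killed on exiting $\Omega$ is the Dirichlet semigroup
of the quadratic form in \eqref{form}. This is the Feynman--Kac--It\^o formula,
which follows from It\^o's formula applied to the Dirichlet eigenfunctions. The
killed operator is thus self-adjoint, with norm at most $e^{-c|\lambda|t}$. Let
$\Omega$ increase to $\M\setminus D$. Since $D$ is polar, the killed operators
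converge strongly to $Q_t^\lambda$, by dominated convergence. So $Q_t^\lambda$
is self-adjoint and $\|Q_t^\lambda\|\le e^{-c|\lambda|t}$. This settles the
case $|\lambda|\ge\lambda_0$, whatever $\lambda_0$ is.

The heat kernel at time $1$ is bounded, so the Cauchy--Schwarz inequality
gives, with a stationary expectation,
\[
\|Q_1^\lambda-P_1\|^2\le C\,\E|e^{i\lambda\theta(1)}-1|^2\to0
\qquad(\lambda\to0).
\]
On functions of mean zero, $P_1$ has norm less than $1$. Hence there are
$\rho<1$ and $\lambda_0>0$, with $e^{-c\lambda_0}>\rho$, such that
$\langle Q_1^\lambda f,f\rangle\le\rho\|f\|_2^2$ whenever
$|\lambda|\le\lambda_0$ and $f$ has mean zero. The spectral subspace of the
nonnegative operator $Q_1^\lambda$ for the interval $(\rho,1]$ then has
dimension at most one. By \eqref{levy} it contains $f_\lambda$. On
$f_\lambda^\perp$ the norm of $Q_t^\lambda$ is therefore at most
$\rho^t\le e^{-c\lambda_0t}$.
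\end{proof}

We write $\overline f$ for the mean of a real function $f$ on $\M$, and $d_K$
for the uniform distance between distribution functions.

\begin{theorem}\label{rate}
Assume \eqref{HE}, let $W$ start at $x\notin D$, and set
$c_t=ct+\Phi(x)-\overline\Phi$. For $t$ large, $\theta(t)$ has a continuous
density $q_t$, and as $t\to\infty$,
\[
\sup_{y\in\R}\left|q_t(y)-\frac{c_t}{\pi(c_t^2+y^2)}\right|=O(t^{-3}),\qquad
d_K(\theta(t),\mathcal C_{c_t})=O(t^{-2}).
\]
Consequently,
\[
d_K\Big(\frac{\theta(t)}t,\mathcal C_c\Big)
=\frac{|\Phi(x)-\overline\Phi|}{2\pi c\,t}+O(t^{-2}).
\]
\end{theorem}

\begin{proof}
In this proof the constants may depend on $S$ and $x$. The logarithm of the
modulus of a nonzero holomorphic function is locally square integrable, so
$\Phi\in L^2$. Decompose $1=a_\lambda f_\lambda+g_\lambda$ with
$g_\lambda\perp f_\lambda$. Then
\[
a_\lambda=\overline{f_\lambda}\,\big/\,\overline{f_\lambda^2},\qquad
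\|g_\lambda\|_2\le\|1-f_\lambda\|_2\le|\lambda|\,\|\Phi\|_2 .
\]
By \eqref{levy},
\[
\E_x\left(e^{i\lambda\theta(t)}\right)
=a_\lambda f_\lambda(x)e^{-c|\lambda|t}+Q_1^\lambda Q_{t-1}^\lambda g_\lambda(x).
\]
We have $|Q_1^\lambda g(x)|\le P_1|g|(x)\le C\|g\|_2$. By Lemma \ref{gap}, for
$t\ge2$ the last term is at most $C|\lambda|e^{-c(\lambda_0+|\lambda|)t/4}$ in
modulus.

Next, $\overline{f_\lambda}=1-|\lambda|\overline\Phi+O(\lambda^2)$, and
$f_\lambda^2=f_{2\lambda}$. Jensen's inequality gives
$a_\lambda\le e^{2|\lambda|\overline\Phi}$. Therefore, for all $\lambda$,
\[
\left|a_\lambda f_\lambda(x)-e^{|\lambda|(\overline\Phi-\Phi(x))}\right|
\le C\lambda^2e^{C|\lambda|}.
\]
It follows that, for $t$ large enough and all $\lambda$,
\[
R_t(\lambda):=\left|\E_x\left(e^{i\lambda\theta(t)}\right)-e^{-c_t|\lambda|}\right|
\le C\left(\lambda^2+|\lambda|e^{-c\lambda_0t/4}\right)e^{-c|\lambda|t/4}.
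\]
By Fourier inversion, the densities differ by at most
$\frac1{2\pi}\int R_t(\lambda)d\lambda=O(t^{-3})$, and the distribution
functions by at most $\frac1{2\pi}\int R_t(\lambda)|\lambda|^{-1}d\lambda=O(t^{-2})$.

Finally, $\sup_y\big|\partial_a\big(\frac1\pi\arctan\frac ya\big)\big|=1/(2\pi a)$,
and the second derivative in $a$ is $O(a^{-2})$ uniformly in $y$. Hence
$d_K(\mathcal C_{c_t},\mathcal C_{ct})=|c_t-ct|/(2\pi ct)+O(t^{-2})$, which
gives the last assertion.
\end{proof}

\begin{remark}
In the setting of \eqref{BWlimit} we have $\Phi(0)=0$. Under the uniform
measure, $e^{-2\Phi}=|z_{n+1}|^2$ has the Beta$(1,n)$ law, so
$\overline\Phi=H_n/2$ with $H_n=\sum_{j=1}^n1/j$. Thus $c_t=nt-H_n/2$, and we
obtain the expansion stated in the Introduction. In particular, the rate of
convergence in \eqref{BWlimit} is exactly $1/t$.
\end{remark}

\section{Stochastic winding numbers}

\subsection{Windings around cycles of codimension two}

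Let $\M$ be as in Section 2, and suppose that it is oriented. Let $Z$ be an
$(m-2)$-dimensional rectifiable current of finite mass $\mathbf M(Z)$ which is
a boundary. We view $Z$ as an exact two-form with measure coefficients. Its
\emph{winding form} is $\alpha_Z=2\pi\delta\psi$, where $\Box\psi=Z$. This form
is co-closed and $d\alpha_Z=2\pi Z$. When $Z$ is a smooth submanifold,
$\alpha_Z$ is closed outside $Z$ and has period $\pm2\pi$ on small loops around
it.

\begin{corollary}\label{cycles}
If $W_0$ has an absolutely continuous law, or is a point outside the support of
$Z$, then in distribution
\[
\frac{\theta^{\alpha_Z}(t)}t\to\mathcal C_{\pi\mathbf M(Z)/V}.
\]
The windings around finitely many such cycles are asymptotically independent if
and only if their mass measures are pairwise mutually singular.
\end{corollary}

\begin{proof}
The current $Z$ is carried by a set of $\sigma$-finite $\cH^{m-2}$ measure,
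which is polar by (A3). Its orienting vector is simple, so
$\|Z\|=\mathbf M(Z)$. Now apply Theorem \ref{main}.
\end{proof}

For two points on $\mathbb{CP}^1$, where $V=\pi$, this is the limit
$\mathcal C_2$ of \cite{BW}. For smooth $Z$ it is the kind of result obtained in
\cite{F1,F2,Wa} in dimensions two and three, and it is the compact counterpart
of \cite{FL}.

\subsection{Windings of minors in $\mathbf U(N)$}

Equip $\mathbf U(N)$, $N\ge2$, with the metric
$\langle A,A'\rangle=\frac12\mathrm{Re}\tr(A^*A')$, as in \cite{BDKW}. Let
$I,J\subset\{1,\dots,N\}$ have the same cardinality $k$, with
$1\le k\le N-1$. We denote by $u_{IJ}$ the submatrix of $u$ with rows in $I$
and columns in $J$. Let $(u(t))_{t\ge0}$ be a Brownian motion on $\mathbf U(N)$
started at a matrix with no vanishing minor, and let $\phi_{IJ}(t)$ be the
continuous increment of $\arg\det u_{IJ}$ over $[0,t]$.

\begin{theorem}\label{minors}
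As $T\to\infty$, the processes $(\phi_{IJ}(Tt)/T)_{t\ge0}$ converge jointly, in
finite-dimensional distributions, to Cauchy processes $\mathbf C^{IJ}$ with
parameters $|I|(N-|I|)$. They satisfy $\mathbf C^{I^cJ^c}=-\mathbf C^{IJ}$. If
one index is chosen in each pair $\{(I,J),(I^c,J^c)\}$, the corresponding
processes are independent. In particular, for $N\ge3$ the $N^2$ entries of $u$
have asymptotically independent windings, each with parameter $N-1$.
\end{theorem}

\begin{proof}
Let $\alpha_{IJ}=d\arg\det u_{IJ}$ and $Z_{IJ}=\{\det u_{IJ}=0\}$, and recall
that $m=N^2$. A matrix $u$ is in $Z_{IJ}$ if and only if it maps some line of
$\C^J$ into $\C^{I^c}$. So $Z_{IJ}$ is the projection of
\[
\widehat Z_{IJ}=\{(u,\ell):\ell\in\mathbb P(\C^J),\ u\ell\subset\C^{I^c}\}.
\]
This set is a bundle over $\mathbb P(\C^J)\times\mathbb P(\C^{I^c})$ with fiber
$\mathbf U(1)\times\mathbf U(N-1)$. It is thus a compact connected real
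analytic manifold of dimension $m-2$. In particular $Z_{IJ}$ has finite
$\cH^{m-2}$ measure and is polar.

We first compute the parameter. The span of the columns indexed by $J$ defines
a Riemannian submersion $p$, with isometric fibers, onto the Grassmannian of
$k$-planes. The Pl\"ucker coordinate $S_I$ is a holomorphic section of the dual
of the determinant of the tautological bundle. The wedge product of the columns
gives a unit frame of the pull-back of this bundle, in which $S_I$ becomes
$\det u_{IJ}$. Hence $\alpha_{IJ}+p^*\alpha_{S_I}$ is smooth. By \eqref{PL},
$\alpha_{IJ}$ is admissible and
\[
(d\alpha_{IJ})_\pol=2\pi\,p^*[D_I],
\]
where $D_I$ is the divisor of $S_I$. The variation of this measure is
absolutely continuous with respect to $\cH^{m-2}|_{Z_{IJ}}$. Integration along
the fibers shows that $c(\alpha_{IJ})=c(\alpha_{S_I})$.

By homogeneity, $\Phi=-\log|S_I|$ has constant Laplacian outside $D_I$, so
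\eqref{HE} holds. In the affine chart $w\in\C^{(N-k)\times k}$ of the set
$\{S_I\ne0\}$, we have $\Phi=\frac12\log\det(1+w^*w)$, and the metric at $0$ is
$\sum|dw_{ab}|^2$. Evaluating at the critical point $w=0$ gives
$c(\alpha_{S_I})=\frac12\Delta\Phi(0)=k(N-k)$.

Jacobi's identity $\det u_{I^cJ^c}=\pm\det u\cdot\overline{\det u_{IJ}}$ shows
that $\alpha_{IJ}+\alpha_{I^cJ^c}$ is smooth. The two polar parts are opposite,
so $\mathbf C^{I^cJ^c}=-\mathbf C^{IJ}$.

By Theorem \ref{main}, it remains to prove that
$\cH^{m-2}(Z_{IJ}\cap Z_{I'J'})=0$ when $(I',J')$ is neither $(I,J)$ nor
$(I^c,J^c)$. There is a permutation $\sigma$ with $\sigma(J')=I'$ and
$\sigma(J)\ne I$. Otherwise $J$ would be invariant under all permutations
preserving $J'$. This would force $J=J'$ or $J=J'^c$, and then $I=I'$ or
$I=I'^c$ respectively, which is excluded. The permutation matrix of $\sigma$
lies in $Z_{IJ}$ but not in $Z_{I'J'}$. So $\det u_{I'J'}$ is a nonzero real
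analytic function on the connected manifold $\widehat Z_{IJ}$, and its zero set
there is a null set. The projection of this zero set is $Z_{IJ}\cap Z_{I'J'}$,
which is therefore $\cH^{m-2}$-null.
\end{proof}

\begin{remark}
Partition $\{1,\dots,N\}$ into blocks $J_1,\dots,J_l$ of arbitrary sizes
$k_1,\dots,k_l$, with $l\ge2$, and choose sets $I_j$ with $|I_j|=k_j$. The
forms
\[
\alpha_{I_jJ_j}-\im\tr(u^*du)_{J_jJ_j}
\]
descend to the flag manifold
$\mathbf U(N)/(\mathbf U(k_1)\times\dots\times\mathbf U(k_l))$, on which $u(t)$
projects to a Brownian motion. For equal blocks and a common set of rows they
are, up to sign, the area forms of \cite{BDKW,Ku}. The second term is smooth on
$\mathbf U(N)$ and does not affect the limit. So the $l$ stochastic areas,
divided by $t$, converge to independent Cauchy variables with parameters
$k_j(N-k_j)$. The only exception is the case $l=2$, $I_2=I_1^c$, where the two
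limits are opposite.
\end{remark}

\section{Appendix: Green potentials and polar sets}

We record the classical facts used above. References are \cite{Au} for (A1),
\cite{Ta} for (A2), and \cite{AG,FOT} for (A3). The Euclidean statements of
\cite{AG} transfer to $\M$ because the singularity of $G$ is comparable to that
of the Newtonian kernel, or of the logarithmic kernel if $m=2$.

\begin{itemize}
\item[(A1)] There is a symmetric lower semicontinuous kernel $G(x,y)\ge0$,
smooth off the diagonal, such that $-\Delta G\nu=\nu-\nu(\M)/V$ for every
finite measure $\nu$. The integral $\int G(x,y)dy$ is a finite constant. The
operator $G$ commutes with $P_\eps$, and the first identity implies
$P_\eps G\le G+\eps/(2V)$ for the kernels.

\item[(A2)] Let $\chi$ be a form with distributional coefficients. It is smooth
on any open set where $\Box\chi$ is smooth. If $\Box\chi$ is a finite measure,
then $\chi\in W^{1,p}$ for $1<p<m/(m-1)$, since finite measures belong to
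$W^{-1,p}$. The semigroup $P_\eps$ is strongly continuous on $W^{1,p}$.

\item[(A3)] A Borel set is \emph{polar} if, from every starting point, $W$
almost surely avoids it at all positive times. Polar sets have zero volume.
Sets of $\sigma$-finite $\cH^{m-2}$ measure are polar. If $\mu$ is a finite
positive measure, then $\{G\mu=\infty\}$ is polar. If moreover $\mu$ has finite
energy, that is $\int G\mu\,d\mu<\infty$, then $\mu$ charges no polar set.

\item[(A4)] If $|\nu|$ has finite energy, then $G\nu\in W^{1,2}$. Indeed, an
integration by parts and (A1) give
\[
\|\nabla P_\eps G\nu\|_2^2\le\int P_{2\eps}G|\nu|\,d|\nu|
\le\int G|\nu|\,d|\nu|+\frac{\eps\|\nu\|^2}V,
\]
and one concludes by letting $\eps\to0$ and using the Poincar\'e inequality.
\end{itemize}

\end{document}
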